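\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Continuous MSO definable string transductions\\
and two-way finite state transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transduction of infinite strings is continuous and definable in monadic
second-order (mso) logic if and only if it is realized by a deterministic
two-way finite state transducer with parity acceptance and without look-ahead.
This extends the theorem of Engelfriet and Hoogeboom for finite strings, and
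proves a conjecture of Dave, Filiot, Krishna, and Lhote that had been
established for rational functions.
The acceptance condition can be omitted exactly when the domain is a $G_\delta$
set. The corresponding statement for mso interpretations and pebble
transducers is false.
\end{abstract}

\section*{Introduction}

A formula describes what a system should do, and a machine describes how to do
it. When a logic and a machine model have the same power, every specification
in the logic comes with an implementation. For string transductions the basic
result of this kind is due to Engelfriet and Hoogeboom \cite{EH}: a function on
finite strings is definable in monadic second-order (mso) logic if and only if
it is realized by a deterministic two-way finite state transducer (2dgsm).
These functions are now called regular. With suitably stronger machines, the
result has been extended to outputs of polynomial size \cite{BKL}, to outputs of
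exponential size \cite{CLO}, and to infinite strings \cite{AFT}.

The extension to infinite strings does not provide implementations. Its
machines have a look-ahead that tests $\omega$-regular properties of the whole
remaining input, and such a test cannot be executed. Indeed, the function that
outputs $a^\omega$ if its input contains infinitely many $a$'s, and $b^\omega$
otherwise, is mso definable but not computable. A computable function has to be
\emph{continuous}: each output symbol is determined by a finite part of the
input. Dave, Filiot, Krishna, and Lhote \cite{DFKL} showed that every continuous
mso definable function is computed by a Turing machine, and they conjectured
that a 2dgsm without look-ahead is enough.

In this paper we prove their conjecture. Thus, an mso specification of a
function on infinite strings can be implemented by a 2dgsm as soon as it can be
implemented at all. On finite strings continuity is no restriction, and the
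statement specializes to that of Engelfriet and Hoogeboom, whose theorem is used
in the proof.

\medskip
Several cases of the conjecture were known. After a first result of Filiot and
Winter \cite{FW}, Carton and Dou\'eneau-Tabot \cite{CD} proved it for all
rational functions, i.e., those realized by nondeterministic one-way
transducers. Carton, Dou\'eneau-Tabot, Filiot, and Winter \cite{CDFW} showed
that 2dgsm's correspond to the guarded fragment of mso logic, in which formulas
only inspect finite prefixes of the input. Dartois et al.\ \cite{DGGGK} pointed
out that B\"uchi acceptance does not capture all the domains that occur, and
studied 2dgsm's with parity acceptance. What remained was the case of
unrestricted formulas, which may copy and reverse parts of the input in a way
that depends on its infinite future.

\medskip
We briefly describe the difficulty. After reading a prefix of the input, the
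machine may only write symbols on which all possible continuations agree. The
longest such output is in general not a regular function of the prefix. Even
if the machine writes less, it must later be able to resume the output at the
right place, although different continuations may produce the same symbols from
distant parts of the input.

Our solution separates the periodic parts of the output from the positions
where periodicity breaks. We show that continuity forces all continuations to
reach a break in nearly the same way, so that a finite automaton can match
their outputs there. This is modelled on the notion of delay of Filiot, Jecker,
L\"oding, and Winter \cite{FJLW}, who proved a bound of this kind for two
equivalent transducers on the same finite input. Here the inputs differ, and
their outputs agree only in the limit. Within a periodic part, the machine
writes one more symbol whenever every continuation has contributed at least one
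more. Such a lagging output of a periodic string also occurs in \cite{CD}, and
the rule we use is a form of the breakpoint construction of \cite{MH}.

\medskip
The paper has the following structure.

Section~\ref{sec:prel} fixes notation and recalls the facts about mso logic that
we need. In Section~\ref{sec:machines} we describe two-way and streaming
transducers, and show that a 2dgsm can write any output of linear growth whose
successive increments are given by a regular function.

In Section~\ref{sec:mso} we recall mso definable transductions, and show that a
continuous one is the limit of a regular function on finite strings.
Section~\ref{sec:breaks} contains the combinatorial core, the alignment of
breaks. In Section~\ref{sec:main} we use it to define the increments, and
obtain the main result, Theorem~\ref{thm:main}.

Finally, Section~\ref{sec:pebbles} shows that three natural strengthenings fail.
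In particular, the equivalence of mso interpretations and pebble transducers
\cite{BKL} does not extend to continuous functions on infinite strings.

\section{Preliminaries}\label{sec:prel}

\paragraph{Strings.}
Throughout, $\Sigma$ and $\Gamma$ are finite alphabets, and $\lambda$ is the
empty string. The letters $u,v,w$ denote finite strings, and $x,y$ infinite
ones. Positions are numbered from~$1$. For a finite or infinite string $z$, we
write $z[i]$ for its $i$-th symbol and $z[i..j]$ for its factor from position
$i$ to position $j$. The interval $(i,j]$ consists of the positions
$i+1,\dots,j$. We write $u\preceq z$, and say that $z$ \emph{extends} $u$, if
$u$ is a prefix of $z$.

Let $f:\Sigma^\omega\to\Gamma^\omega$ be a partial function. It is
\emph{continuous at} $x\in\dom(f)$ if for every $j$ there is a $T$ such that
$f(x)[1..j]\preceq f(y)$ for all $y\in\dom(f)$ that extend $x[1..T]$. It is
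\emph{continuous} if this holds for every $x\in\dom(f)$.

A total function $F:\Sigma^*\to\Gamma^*$ \emph{converges to} $f$ if for every
$x\in\dom(f)$ and every $j$ there is a $T$ such that
\[ f(x)[1..j]\preceq F(w) \qquad\text{for all } w\succeq x[1..T]. \]
Note that $w$ need not be a prefix of $x$.

\paragraph{Logic for strings.}
Mso formulas speak about the order and the labels of the positions of a string,
and quantify over positions and sets of positions. They define exactly the
regular languages of finite strings and the $\omega$-regular languages of
infinite strings. An $\omega$-regular language is accepted by a deterministic
parity automaton and, if nonempty, contains an ultimately periodic string. All
of this is effective, see \cite{Tho}.

We also use the composition method in the following standard form.

\begin{prop}[\cite{She}]\label{prop:types}
Given finitely many mso formulas without free set variables, one can effectively
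partition the finite and infinite strings into finitely many mso definable
classes, called \emph{types}, with the following properties.
\begin{enumerate}
\item The type of a concatenation is determined by the types of its factors. In
particular, the types of finite strings form a finite monoid.
\item Cut a string at the positions assigned to the free variables of one of the
formulas. The truth of the formula is determined by the relative order of the
variables, the symbols at these positions, and the types of the remaining
pieces.
\end{enumerate}
\end{prop}

A \emph{time} of a string $w$ is a number $t$ with $0\le t\le|w|$. In formulas
it is represented by the set of positions up to $t$. By restricting quantifiers
to that set, a formula can speak about $w[1..t]$. The next lemma allows it to
speak about extensions as well.

\begin{lem}\label{lem:ext}
Let $\varphi$ be an mso formula, and consider finite strings $u$ together with a
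valuation in $u$ of the free variables of $\varphi$.
\begin{enumerate}
\item The property that $\varphi$ holds in every $w\succeq u$, under the same
valuation, is mso definable in $u$.
\item There is a constant $B$ such that, if $\varphi$ holds in some
$w\succeq u$, then it holds in some $w\succeq u$ with $|w|\le|u|+B$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a deterministic finite automaton for the strings, marked with a valuation,
that satisfy $\varphi$. The first property depends only on the state reached
after the marked string $u$. For the second, take a shortest unmarked string
leading from that state to a final state.
\end{proof}

\section{Two-Way Machines}\label{sec:machines}

\paragraph{2dgsm.}
A \emph{2dgsm} has a finite set of states, a read-only input tape with a two-way
head, and a write-only output tape. In each step the state and the scanned symbol
determine the new state, a string to be appended to the output, and a move of
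the head. There is no look-ahead.

A finite input $w$ is presented as ${\vdash}w{\dashv}$, and the computation is
successful if it halts in a final state. By a \emph{regular function} we mean a
total function $F:\Sigma^*\to\Gamma^*$ that is realized in this way and, for
convenience, satisfies $F(\lambda)=\lambda$.

An infinite input $x$ is presented as ${\vdash}x$, and the computation is
successful if the position of the head tends to infinity and the output is
infinite. The partial functions $\Sigma^\omega\to\Gamma^\omega$ realized in this
way are called deterministic regular in \cite{CD,CDFW}. In a 2dgsm \emph{with
parity acceptance} each instruction carries a natural number, and a successful
computation must satisfy one more condition: the least number that is used
infinitely often is even.

\begin{exple}\label{ex:run}
For $u\in\{a,b\}^*$ let $h(u1)=c^{|u|_a}d\,u$ and $h(u2)=c^{|u|_b}d\,u^R$, where
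$|u|_a$ is the number of $a$'s in $u$, and $u^R$ is its mirror image. An infinite
string over $\{a,b,1,2\}$ is cut into blocks after each digit. The function
$f_0$ applies $h$ to every finite block. If there is an infinite last block,
then it must contain infinitely many $a$'s and infinitely many $b$'s, and it is
mapped to $c^\omega$.

A 2dgsm for $f_0$ cannot wait for the end of a block, which may never come. Nor
can it write a $c$ for every $a$, or for every $b$. Instead it reads the block in
rounds. A round ends as soon as it contains both an $a$ and a $b$, and then one
$c$ is written. On meeting the digit $1$, the machine reads the block again, and
writes a $c$ for every $a$ except the first one of each completed round. Then it
writes $d$ and copies the block. The digit $2$ is treated similarly.
\end{exple}

\paragraph{Streaming transducers.}
A \emph{streaming string transducer} (sst) is a deterministic one-way automaton
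with a finite set $\cX$ of registers, which hold strings and are initially
empty. Each transition has an \emph{update}, which simultaneously assigns to
every register an expression in $(\cX\cup\Gamma)^*$. The update is
\emph{copyless} if no register occurs more than once in all these expressions
together. On finite strings, each state has a \emph{final expression}, without
repeated registers, and the output is the value of the final expression of the
last state.

An \emph{$\omega$-sst} has instead a distinguished register $\out$. Every update
assigns to $\out$ an expression that starts with $\out$, and has no other
occurrence of $\out$. The image of an infinite input is the limit of the
contents of $\out$, provided that this limit is infinite. An $\omega$-sst is
\emph{bounded} if there is a constant that bounds the number of occurrences of
each register in each expression of the composed update of any segment of any
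run.

\begin{prop}\label{prop:sst}
The following statements hold effectively.
\begin{enumerate}
\item {\rm\cite{AC}} Every regular function is realized by a copyless sst.
\item {\rm\cite[Theorem~3.7]{CD}} On infinite strings, 2dgsm's, copyless
$\omega$-sst's, and bounded $\omega$-sst's realize the same partial functions.
\item {\rm\cite{DGGGK}} The restriction of the function of a copyless
$\omega$-sst to the language of a deterministic parity automaton is realized by
a 2dgsm with parity acceptance.
\end{enumerate}
\end{prop}

Suppose that a regular function tells us what to write after each input symbol.
Its value may depend on the entire prefix read so far, so a 2dgsm that evaluates
it directly loses its place on the tape. The next lemma shows that this problem
can be avoided if the total output is linear. The pumping argument is of the
kind used to determine the growth of register transducers, cf.\ \cite{DFG}.

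\begin{lem}\label{lem:increments}
Let $\delta$ be a regular function, and let
\[ G(u)=\delta(u[1..1])\,\delta(u[1..2])\cdots\delta(u). \]
Assume that $|G(u)|=O(|u|)$. Then one can construct a 2dgsm that maps $x$ to the
limit of the strings $G(x[1..t])$ whenever that limit is infinite.
\end{lem}

\begin{proof}
Let $\cS$ be a copyless sst for $\delta$, with state set $Q$ and register set
$\cX$. Let $\alpha\ge1$ bound the total number of output symbols in an update,
and put $n=(\alpha+1)|Q|2^{|\cX|}$.

Consider a run of $\cS$ and times $s\le t$. Register $X$ at time $s$ \emph{flows
into} $Y$ at time $t$ if $X$ occurs in the expression for $Y$ in the composed
update from $s$ to $t$. As $\cS$ is copyless, there is at most one such $Y$, and
$X$ occurs once. If moreover $Y$ occurs in the final expression of the state at
time $t$, we say that $X$ is \emph{printed} at time $t$.

\medskip\noindent{\it Long contents are rarely printed.}
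We claim that a register $X$ holding at least $n$ symbols at time $i$ is printed
at fewer than $n$ times $t>i$. Assume otherwise.

For $s\le i$, let $\cX_s$ be the set of registers at time $s$ that flow into $X$
at time $i$, and let $\ell_s$ be the total length of their contents. The sequence
$\ell_s$ is nondecreasing and goes from $0$ to at least $n$, in steps of at most
$\alpha$. So it takes more than $|Q|2^{|\cX|}$ values. Hence there are times
$s<s'\le i$ with the same state, with $\cX_s=\cX_{s'}$, and with
$\ell_s<\ell_{s'}$. Each repetition of the input factor $(s,s']$ adds
$\ell_{s'}-\ell_s$ symbols to the registers in $\cX_s$, and thus to $X$.

Since $n>|Q||\cX|$, there are also times $i<t<t'$ at which $X$ is printed, such
that the states are equal and $X$ flows into the same register. After each
repetition of the factor $(t,t']$, the contents of $X$ are printed again.
Repeating both factors $h$ times gives an input $u$ of length $O(h)$ with
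$|G(u)|\ge h^2$. This contradiction proves the claim.

\medskip\noindent{\it A bounded $\omega$-sst.}
Call a register \emph{short} if it currently holds fewer than $n$ symbols. The
$\omega$-sst $\cT$ has registers $\cX\cup\{\out\}$. Its state records the state of
$\cS$, which registers are short, and the contents of the short registers. This
information can be maintained, because updates only concatenate.

On reading a symbol, $\cT$ performs the update of $\cS$. It also appends to $\out$
the final expression of the new state, rewritten by that update in terms of the
old registers. In all these expressions it replaces the short registers by their
contents. After reading $u$, the register $\out$ contains $G(u)$.

Consider the composed update of $\cT$ along a segment starting at time $i$. In
the expression for a register of $\cX$, each register occurs at most once. In the
expression for $\out$, the register $\out$ occurs once, and the registers that
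are short at time $i$ do not occur. Any other register occurs at most once for
each time $t>i$ at which it is printed, hence fewer than $n$ times. So $\cT$ is
bounded, and Proposition~\ref{prop:sst}(2) gives the 2dgsm.
\end{proof}

\section{MSO Definable String Transductions}\label{sec:mso}

\begin{defn}
An \emph{mso definable transduction} is specified by a closed domain formula, a
finite copy set $C$, a label formula with one free position variable for each
$c\in C$ and each output symbol, and an order formula with two free position
variables for each pair in $C\times C$.

For an input string that satisfies the domain formula, the \emph{nodes} of the
output are the pairs $(c,i)$ such that exactly one label formula for $c$ holds
at position $i$. That formula gives the label of the node. The order formulas
must define a linear order on the nodes that is finite or of type $\omega$, and
the output is the sequence of labels in this order.
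\end{defn}

We call $i$ the \emph{origin} of the node $(c,i)$, as in \cite{Boj}. The $j$-th
node in the order has \emph{rank} $j$. Specifying the successor relation instead
of the order, as is done in \cite{EH,AFT}, makes no difference, since each is mso
definable from the other. A formula refers to a node by its origin and a case
distinction over $C$, and similarly to a set of nodes.

\begin{prop}\label{prop:EH}
The following statements hold effectively.
\begin{enumerate}
\item {\rm\cite{EH}} The regular functions are exactly the total mso definable
functions on finite strings. They are closed under composition.
\item {\rm\cite{AFT}} A function on infinite strings that is realized by a 2dgsm,
with or without parity acceptance, is mso definable.
\end{enumerate}
\end{prop}

The function $f_0$ of Example~\ref{ex:run} has an obvious mso definition: each
$c$ of a finite block originates from an $a$ or from a $b$, depending on the next
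digit. This definition gives no hint of the rounds used by the machine.

Our first step removes the infinite strings from the specification.

\begin{lem}\label{lem:limit}
If $f:\Sigma^\omega\to\Gamma^\omega$ is mso definable and continuous, then one can
construct a regular function $F$ that converges to $f$.
\end{lem}

\begin{proof}
We may assume that $\dom(f)\neq\emptyset$. Take types for the formulas of $f$, and
let $L$ be the regular language of finite prefixes of strings in $\dom(f)$. For
$u\in L$, the set $\{y\mid uy\in\dom(f)\}$ is a nonempty $\omega$-regular language
that depends only on the type of $u$. Choose in it a string $ve^\omega$, with $v$
and $e$ depending only on that type. Replacing $e$ by a power, we may assume that
its type is idempotent.

For nonempty $u\in L$, let $F(u)$ be the longest prefix of $f(uve^\omega)$ all of
whose nodes have their origin in $uve^{|u|}$. Let $F(\lambda)=\lambda$. For
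$w\notin L$, let $F(w)=F(u)$, where $u$ is the longest prefix of $w$ in $L$.

The map from $w$ to $uve^{|u|}$, with the type of $u$ recorded in the first
symbol, is regular (take the image to be $\lambda$ if $u=\lambda$). The remaining
suffix $e^\omega$ is one of finitely many fixed strings. So, by
Proposition~\ref{prop:types}, an mso formula about positions of $uve^{|u|}$ in the
string $uve^\omega$ can be rewritten as a formula about this finite string. Hence
$F$ is a composition of two regular functions.

Next we show that $|F(u)|\ge|u|-2$ for $u\in L$. Suppose that a node of
$f(uve^\omega)$ has its origin in the $n$-th copy of $e$, with $n\ge2$. By
idempotency, for every $i\ge2$ there is a node $p_i$ with the same element of $C$
and the same offset in the $i$-th copy of $e$. Moreover, the order between $p_i$
and $p_{i'}$ is the same for all $i\ge 2$ and $i'\ge i+2$. As the output has no
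infinite descending sequence, $p_i$ precedes $p_{i'}$. Thus $p_n$ has rank at
least $n-2$. The first node whose origin lies outside $uve^{|u|}$ therefore has
rank at least $|u|-1$, as required.

Now let $x\in\dom(f)$ and $j\ge1$, and take $T\ge j+2$ as in the definition of
continuity. If $w$ extends $x[1..T]$, then so does its longest prefix $u$ in $L$.
Hence $F(w)$ is a prefix of length at least $j$ of $f(uve^\omega)$, and that string
begins with $f(x)[1..j]$.
\end{proof}

Removing a loop from the input may rearrange the rest of the output, see the
discussion of pumping in \cite{EH}. This does not happen to the nodes that
concern us if the loop is protected by a copy on either side.

\begin{lem}\label{lem:delete}
Let $F$ be a regular function, given by mso formulas, and take types for these
formulas. Let $w=w_0e_1e_2e_3w_1$ and $w'=w_0e_1e_3w_1$, where $e_1,e_2,e_3$ have
the same idempotent type. Suppose that the nodes of ranks $i,\dots,j$ of $F(w)$
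have their origins outside $e_1e_2e_3$, and that exactly $h$ of the first $j$ nodes
have their origin in $e_2$. Then
\[ F(w')[i-h\,..\,j-h]=F(w)[i..j]. \]
\end{lem}

\begin{proof}
Identify the positions of $w'$ with the positions of $w$ outside $e_2$. Cut $w$ at
one or two such positions, of which at most one lies in $e_1$ or $e_3$. The piece
that contains $e_2$ then contains $e_1e_2$ or $e_2e_3$, so deleting $e_2$ does not
change its type.

It follows that the nodes of $F(w')$ are the nodes of $F(w)$ with origin outside
$e_2$, with the same labels. It also follows that the order between two of them is
unchanged if at least one has its origin outside $e_1e_2e_3$. So each of the nodes
of ranks $i,\dots,j$ loses exactly $h$ predecessors and gains none.
\end{proof}

\section{Breaks and Alignment}\label{sec:breaks}

In this section and the next, $f:\Sigma^\omega\to\Gamma^\omega$ is a partial
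function with $\omega$-regular domain, and $F$ is a regular function that
converges to $f$. We fix mso formulas for $F$, with $\gamma\ge1$ copies. We take
types for these formulas together with a formula that defines $\dom(f)$.

By Ramsey's theorem there is a number $R$ with the following property. Among any
$R+1$ times of a string there are four, $b_0<b_1<b_2<b_3$, such that the six factors
between them have the same type. This type is necessarily idempotent. Put
\[ P=\bigl((R+1)\gamma\bigr)! \qquad\text{and}\qquad K=\gamma R(2P+5). \]

\begin{defn}
A position $j$ of a finite or infinite string $z$ over $\Gamma$ is a \emph{break}
if $j\le P$ or $z[j]\neq z[j-P]$. The string $\partial z$ is obtained from $z$ by
replacing the symbol at every other position by a new \emph{blank} symbol $\square$.
\end{defn}

The prefixes $z[1..j]$ and $(\partial z)[1..j]$ determine each other. We write
$H(w)=\partial F(w)$. This is a regular function with the same nodes and origins as
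$F$, and it converges to $x\mapsto\partial f(x)$.

To compare two outputs we use the weights of \cite{FJLW}. For $j\le|F(w)|$ and
$i\ge0$, let $N_{w,j}(i)$ be the number of nodes among the first $j$ nodes of $F(w)$
whose origin is at most $i$.

\begin{defn}
Let $u\preceq w$, and let $j\le\min(|F(u)|,|F(w)|)$. The position $j$ is
\emph{aligned} for $(u,w)$ if $|N_{u,j}(i)-N_{w,j}(i)|\le K$ for all $i$.
In that case the nodes of rank $j$ of $F(u)$ and $F(w)$ are called \emph{partners}.
\end{defn}

Equality of ranks is not mso definable in general, but being partners is.

\begin{lem}\label{lem:partners}
The relation `node $p$ of $F(w[1..t])$ and node $q$ of $F(w)$ are partners' is mso
definable in $w$, with free variables for $t$, $p$, and $q$.
\end{lem}

\begin{proof}
The set of nodes up to $p$ and the set of nodes up to $q$ are both mso definable.
Given these sets, a finite automaton reads $w$ and maintains the difference between
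the numbers of their elements whose origins it has passed. It checks that the
difference stays between $-K$ and $K$, and ends at $0$.
\end{proof}

We cannot expect all positions to be aligned. In Example~\ref{ex:run}, the blocks
$a^nb^n1$ and $a^nb^n2$ both produce $c^n$, but from disjoint halves of the input.
The following lemma shows that this can only happen away from the breaks.

\begin{lem}\label{lem:align}
Let $x\in\dom(f)$, and let $j$ be a break of $f(x)$. For every sufficiently long
prefix $u$ of $x$, and every $w\succeq u$, the strings $F(u)$ and $F(w)$ begin with
$f(x)[1..j]$, and $j$ is aligned for $(u,w)$.
\end{lem}

\begin{proof}
Choose $T\ge1$ such that $f(x)[1..j]\preceq F(w)$ for all $w\succeq x[1..T]$. If
$j\le P$ we are done, since $0\le N_{u,j}(i),N_{w,j}(i)\le j\le K$. So let $j>P$, and
let $W=f(x)[j-P\,..\,j]$. The first and last symbols of $W$ differ.

Only finitely many strings $x'\in\dom(f)$ are obtained from $x$ by deleting an
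interval that lies before position $T$. Since $F$ converges at each of them, there
is a $T'\ge T$ with the following property.
\begin{itemize}
\item[($*$)] If $x'\in\dom(f)$ is obtained by such a deletion, and $v$ is obtained from
$x[1..T']$ by the same deletion, then $f(x')[1..j]\preceq F(v')$ for all $v'\succeq v$.
\end{itemize}
Let $u$ be a prefix of $x$ with $|u|\ge T'$, and let $w\succeq u$. Assume that $j$ is
not aligned for $(u,w)$.

\medskip\noindent{\it Step one: finding a loop.}
Let $\Delta=\pm(N_{u,j}-N_{w,j})$, with the sign chosen so that $\Delta$ takes a value
above $K$. We have $\Delta(0)=0$ and $|\Delta(i+1)-\Delta(i)|\le\gamma$, and $\Delta$ is
constant from $|w|$ on. For $0\le\ell\le R(2P+5)$, let $a_\ell$ be the least $i$ with
$\Delta(i)\ge\ell\gamma$. Then
\[ \ell\gamma\le\Delta(a_\ell)<(\ell+1)\gamma, \]
and the $a_\ell$ are strictly increasing times of $w$.

Call the following positions \emph{reserved}: the origins of the nodes of ranks
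$j-P,\dots,j$ of $F(u)$, the origins of the nodes of these ranks of $F(w)$, and the
positions $T$ and $|u|$. There are at most $2P+4$ of them. Hence one of the $2P+5$
disjoint intervals $(a_{gR},a_{(g+1)R}]$, with $0\le g\le 2P+4$, contains no reserved
position.

Among the times $a_{gR},\dots,a_{(g+1)R}$ choose $b_0<b_1<b_2<b_3$ such that the three
consecutive factors of $w$ between them have the same idempotent type. The number
$k=\Delta(b_2)-\Delta(b_1)$ satisfies $0<k<(R+1)\gamma$. Therefore $k$ divides $P$.

\medskip\noindent{\it Step two: deleting the loop.}
Let $w'$ be obtained from $w$ by deleting $(b_1,b_2]$. As $|u|$ is reserved, either
$b_3<|u|$ or $b_0\ge|u|$. In the first case let $u'$ be obtained from $u$ by the same
deletion, and in the second case let $u'=u$. Put
\[ h_u=N_{u,j}(b_2)-N_{u,j}(b_1), \qquad h_w=N_{w,j}(b_2)-N_{w,j}(b_1). \]
Then $|h_u-h_w|=k$, and $h_u=0$ in the second case. By Lemma~\ref{lem:delete}, $W$ has an
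occurrence in $F(u')$ that ends at position $j-h_u$, and an occurrence in $F(w')$ that
ends at position $j-h_w$.

\medskip\noindent{\it Step three: comparing the outputs.}
We claim that $F(u')$ and $F(w')$ have a common prefix of length $j$. As $T$ is reserved,
either $b_0\ge T$ or $b_3<T$. If $b_0\ge T$, then $u'$ and $w'$ extend $x[1..T]$, and the
claim follows from the choice of $T$. If $b_3<T$, let $x'$ be obtained from $x$ by deleting
$(b_1,b_2]$. The prefixes $x[1..b_1]$ and $x[1..b_2]$ have the same type, so
$x'\in\dom(f)$, and the claim follows from ($*$).

This common prefix contains two occurrences of $W$ at distance $k$. Hence $k$ is a period of
$W$. Since $k$ divides $P=|W|-1$, the first and last symbols of $W$ are equal, a
contradiction.
\end{proof}

\section{Logic and Machines}\label{sec:main}

We now determine what the machine should have written after reading a prefix $u$. It will be a
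prefix $G(u)$ of $H(u)$, consisting of a part that ends in a break and a number of blanks. We
treat these in turn.

\paragraph{Settled breaks.}
A break $j$ of $F(u)$ is \emph{settled at} $u$ if, for every $w\succeq u$, the string $F(w)$
begins with $F(u)[1..j]$, and every break $j'\le j$ of $F(u)$ is aligned for $(u,w)$.

For a string $w$ and a time $t$ of $w$, let $r_t$ be the largest break that is settled at some
prefix of $w[1..t]$, or $0$ if there is none. The number $r_t$ depends only on $w[1..t]$, and is
nondecreasing in $t$. All extensions of $w[1..t]$ have the same first $r_t$ symbols in their
image under $H$. The \emph{stretch} $S(w,t)$ is the maximal, possibly empty, sequence of
consecutive blank nodes of $H(w)$ that starts at rank $r_t+1$.

\begin{lem}\label{lem:settled}
The set of the first $r_t$ nodes of $H(w)$, and the stretch $S(w,t)$, are mso definable in $w$
with a free variable for $t$.
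\end{lem}

\begin{proof}
Let $p$ be a nonblank node of $H(u)$, of rank $j$. The condition on $w$ in the definition of
`settled' is equivalent to the conjunction of the following three conditions.
\begin{itemize}
\item[--] The node $p$ has a partner $q$ in $H(w)$.
\item[--] Every nonblank node of $H(u)$ up to $p$ has a partner with the same label.
\item[--] Every nonblank node of $H(w)$ up to $q$ has a partner with the same label.
\end{itemize}
Indeed, partners have the same rank. So these conditions say that $H(u)[1..j]=H(w)[1..j]$, and
that all breaks up to $j$ are aligned. By Lemmas~\ref{lem:partners} and~\ref{lem:ext}(1), it is
therefore mso definable in $u$ that the rank of $p$ is settled at $u$.

A node of $H(w)$ is among the first $r_t$ if and only if, for some $s\le t$, it precedes or equals
the partner of a node of $H(w[1..s])$ whose rank is settled at $w[1..s]$. This is an mso formula.
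The stretch is defined from this set and the labels.
\end{proof}

\paragraph{Checkpoints.}
To count blanks, we generalize the rounds of Example~\ref{ex:run}. The \emph{checkpoints} of a
string $w$ are defined inductively. Time $0$ is a checkpoint. Let $t\ge1$, and let $s$ be the last
checkpoint before $t$.
\begin{itemize}
\item[--] If $r_t>r_{t-1}$, then $t$ is a checkpoint, called a \emph{jump}.
\item[--] If $r_t=r_{t-1}$, and for every $w'\succeq w[1..t]$ the stretch $S(w',t)$ contains a node
with origin in $(s,t]$, then $t$ is a checkpoint, called a \emph{tick}. We call $(s,t]$ its
\emph{interval}.
\item[--] Otherwise $t$ is not a checkpoint.
\end{itemize}
The status of $t$ depends only on $w[1..t]$, so these notions also apply to infinite strings. By
Lemmas~\ref{lem:settled} and~\ref{lem:ext}(1), the conditions above are mso definable from $s$ and
$t$. The set of checkpoints is the unique set that obeys them at every time. Hence the jumps and
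the ticks are mso definable.

A tick $t'\le t$ is \emph{pending} at time $t$ if there is no jump in $(t',t]$. Let $\nu_t$ be the
number of these ticks. For a string $u$ of length $t$ we define
\[ G(u)=H(u)[1..r_t]\;\square^{\nu_t}. \]
The next two lemmas show that $G$ is safe, has regular increments, and makes progress.

\begin{lem}\label{lem:safe}
If $u\preceq w$, then $G(u)\preceq H(w)$. Moreover, there is a regular function $\delta$ such that
$G(u)=\delta(u[1..1])\,\delta(u[1..2])\cdots\delta(u)$ for all $u$.
\end{lem}

\begin{proof}
Let $t=|u|$. The string $H(w)$ begins with $H(u)[1..r_t]$, followed by the stretch $S(w,t)$. If the
tick $t'$ is pending at $t$, then $r_{t'}=r_t$, and so $S(w,t')=S(w,t)$. Hence $S(w,t)$ contains a
node with origin in the interval of $t'$. The intervals of different ticks are disjoint, so the
stretch has at least $\nu_t$ nodes. This proves the first statement.

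We have $G(\lambda)=\lambda$. For $t\ge1$, let $\delta(u)=\lambda$ if $t$ is not a checkpoint, and
$\delta(u)=\square$ if $t$ is a tick. In both cases $G(u)=G(u[1..t-1])\,\delta(u)$.

If $t$ is a jump, then $G(u)=H(u)[1..r_t]$. The node of rank $r_t$ is not blank, so the stretch
$S(u,t-1)$ ends before it. Take the nodes of $H(u)$ of ranks $r_{t-1}+1,\dots,r_t$. For each tick
that is pending at time $t-1$, remove the first node of $S(u,t-1)$ whose origin lies in the interval
of that tick. Let $\delta(u)$ be the string that remains. Exactly $\nu_{t-1}$ blanks have been
removed from the initial sequence of blanks, and so again $G(u)=G(u[1..t-1])\,\delta(u)$.

This description of $\delta$ is an mso definition, with one additional copy for the blank written
at a tick. By Proposition~\ref{prop:EH}(1), $\delta$ is regular.
\end{proof}

\begin{lem}\label{lem:progress}
For every $x\in\dom(f)$, the strings $G(x[1..t])$ have limit $\partial f(x)$.
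\end{lem}

\begin{proof}
By Lemma~\ref{lem:safe}, $G(x[1..t])$ is a prefix of $H(x[1..t'])$ for all $t'\ge t$, and hence of
$\partial f(x)$. It remains to show that its length, which is nondecreasing, is unbounded.

Let $j$ be a break of $f(x)$. Applying Lemma~\ref{lem:align} to the finitely many breaks $j'\le j$,
we see that $j$ is settled at every sufficiently long prefix of $x$. So we are done if $f(x)$ has
infinitely many breaks.

Otherwise let $j$ be the last break of $f(x)$. A nonzero $r_t$ is always a break of $f(x)$, so
$r_t=j$ for all large $t$, and there are only finitely many jumps. We show that there are infinitely
many ticks, which implies that $\nu_t$ tends to infinity.

Assume that there is a last checkpoint $s$. For every $t>s$ there is a string $w_t\succeq x[1..t]$
such that $S(w_t,t)$ has no node with origin in $(s,t]$. By Lemmas~\ref{lem:settled}
and~\ref{lem:ext}(2) we may take $|w_t|\le t+B$, with $B$ independent of $t$. At most $s+B$ positions
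of $w_t$ lie outside $(s,t]$, so $S(w_t,t)$ has at most $\gamma(s+B)$ nodes.

On the other hand, $H(w_t)$ and $\partial f(x)$ have a common prefix whose length tends to infinity
with $t$, and $\partial f(x)$ is blank after position $j$. So the length of $S(w_t,t)$ tends to
infinity, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:main}
For a partial function $f:\Sigma^\omega\to\Gamma^\omega$ the following are equivalent, and the
translations between them are effective.
\begin{enumerate}
\item $f$ is mso definable and continuous.
\item The domain of $f$ is $\omega$-regular, and some regular function converges to $f$.
\item The domain of $f$ is $\omega$-regular, and some 2dgsm realizes an extension of $f$.
\item $f$ is realized by a 2dgsm with parity acceptance.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is Lemma~\ref{lem:limit}.

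Assume (2), and construct $H$, $G$, and $\delta$ as above. By Lemma~\ref{lem:safe} we have
$|G(u)|\le|H(u)|\le\gamma|u|$, so Lemma~\ref{lem:increments} applies to $\delta$. By
Lemma~\ref{lem:progress}, the resulting 2dgsm writes $\partial f(x)$ on every $x\in\dom(f)$. We let
it remember the last $P$ symbols written, and write, instead of a blank, the symbol that it wrote $P$
positions earlier. Then it writes $f(x)$, which proves (3).

That (3) implies (4) follows from Proposition~\ref{prop:sst}(2) and~(3), using a deterministic parity
automaton for $\dom(f)$.

Finally, assume (4). Then $f$ is mso definable by Proposition~\ref{prop:EH}(2). It is continuous
because the machine has seen only a finite prefix of its input when it has written $j$ symbols.
\end{proof}

The implication from (1) to (3) is the conjecture of \cite{DFKL}. We can also say when no acceptance
condition is needed. Recall that a $G_\delta$ set is a countable intersection of sets of the form
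$U\Sigma^\omega$ with $U\subseteq\Sigma^*$.

\begin{cor}\label{cor:gdelta}
A partial function $f:\Sigma^\omega\to\Gamma^\omega$ is realized by a 2dgsm if and only if it is mso
definable and continuous, and its domain is $G_\delta$. It is decidable whether a given mso definable
function is realized by a 2dgsm.
\end{cor}

\begin{proof}
The domain of a 2dgsm is the intersection over $n$ of the sets of inputs on which it reaches position
$n$ and writes at least $n$ symbols. Thus it is $G_\delta$, and Theorem~\ref{thm:main} gives the other
two properties.

Conversely, an $\omega$-regular set is $G_\delta$ if and only if it is accepted by a deterministic
B\"uchi automaton \cite{Lan}. Take such an automaton for $\dom(f)$, and run it alongside a copyless
$\omega$-sst for an extension of $f$. Collect new output in a fresh register, and move the contents of
that register to $\out$ whenever the automaton is in a final state. The resulting copyless
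$\omega$-sst realizes $f$, and Proposition~\ref{prop:sst}(2) applies.

Continuity of an mso definable function is decidable \cite{DFKL}, and so is the question whether an
$\omega$-regular set is $G_\delta$ \cite{Lan}.
\end{proof}

Finite and infinite strings can be treated together. Identify a finite input or output $w$ with
$w\,{\dashv}^\omega$, and call a function continuous if it is so under this identification. This
imposes no condition at finite inputs. Say that a 2dgsm \emph{computes} $f$ if, on every input in
$\dom(f)$, it writes the image under $f$, and halts when that image is finite.

\begin{cor}\label{cor:mixed}
An mso definable partial function from $\Sigma^*\cup\Sigma^\omega$ to $\Gamma^*\cup\Gamma^\omega$ is
computed by a 2dgsm if and only if it is continuous.
\end{cor}

\begin{proof}
Continuity is necessary, as before. For the converse, the padded function is mso definable, with one
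additional copy to supply the symbols $\dashv$. Take a 2dgsm for an extension of it, and stop this
machine when it is about to write $\dashv$. An excursion into the padding of a finite input depends only
on the state in which it starts. It can therefore be replaced by a finite table, which gives either the
output and the state on return, or the output up to the first $\dashv$.
\end{proof}

For a domain consisting of finite strings, this is the passage from logic to machines in \cite{EH}.

\section{Interpretations and Pebbles}\label{sec:pebbles}

An \emph{mso interpretation} of dimension $\ell$ is defined like an mso transduction, except that its
nodes are copies of $\ell$-tuples of input positions. A deterministic \emph{pebble transducer} is a
2dgsm with a bounded number of pebbles, which it can drop, detect, and lift, subject to a stack
discipline. On finite strings the two formalisms define the same functions \cite{BKL}.
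Theorem~\ref{thm:main} concerns dimension one, and one might expect it to hold in every dimension. We
show that it does not.

For a pebble transducer $\cM$ on infinite strings, let $G_\cM(u)$ be the output written before $\cM$
first moves beyond the prefix $u$. Where it is defined, this function is realized by a pebble transducer
on finite strings, and hence by an mso interpretation. So the number of its output positions with a
given first-order property is a finite sum of numbers of tuples that satisfy an mso formula.

Such numbers obey the following restriction, a weak form of a result of Lopez \cite{Lop}. Nguy\~{\^e}n
and Parys \cite{NP} use his result for a different counterexample. We include the short proof.

\begin{lem}\label{lem:count}
Let $\varphi$ be an mso formula without free set variables, and let $\sigma_1,\dots,\sigma_l$ be
symbols. There is an $N\ge1$ such that, for all sufficiently large $n_1,\dots,n_l$, the number of tuples
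satisfying $\varphi$ in $\sigma_1^{Nn_1}\cdots\sigma_l^{Nn_l}$ is given by a polynomial in
$n_1,\dots,n_l$ whose monomials of highest total degree have positive coefficients.
\end{lem}

\begin{proof}
Choose $N$ such that every $\sigma_i^N$ has an idempotent type. The positions of a tuple cut each of the
$l$ blocks into gaps. Classify the tuples by the relative order of their positions, the blocks containing
them, the length of each gap shorter than $N$, and the length modulo $N$ of each other gap. There are
finitely many classes, and by Proposition~\ref{prop:types} the truth of $\varphi$ depends only on the
class.

Fix a class with $h$ long gaps in block $i$. For large $n_i$, the number of ways to place the positions
in that block is either $0$ or $\binom{n_i-s}{h-1}$, for a constant $s$. So the size of the class is $0$
or a product of polynomials in one variable with positive leading coefficients. Such a product has a
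single monomial of highest degree, and its coefficient is positive. These monomials cannot cancel in the
sum over the classes.
\end{proof}

The conclusion is preserved under finite sums, and when $N$ is replaced by a multiple.

\begin{thm}\label{thm:pebble}
There is a continuous partial function on infinite strings that is defined by an mso interpretation of
dimension four, and has no extension realized by a deterministic pebble transducer.
\end{thm}

\begin{proof}
Consider the polynomial
\[ L(n,m,i)=i^2(n+m)+nm(n+m)-inm, \]
which is symmetric in $n$ and $m$. It satisfies
\[
L(n,m,i)=
\begin{cases}
i^2n+i^2m+nm^2+nm(n-i) & \text{if } i\le n,\\
i^2n+n^2m+nm^2+im(i-n) & \text{if } i>n.
\end{cases}
\]
Let $z_{n,m}(h)$ be the concatenation of the blocks $c^{L(n,m,i)}d$ for $i=1,\dots,h$, where $h$ may be
infinite. For $n,m,k\ge1$ define
\begin{align*}
g(a^nb^me^\omega)&=z_{n,m}(\infty),\\
g(a^nb^me^ka^\omega)&=z_{n,m}(n+k)\,\#^\omega,\\
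g(a^nb^me^kb^\omega)&=z_{n,m}(m+k)\,\#^\omega.
\end{align*}
Inputs of the last two kinds are isolated in the domain. The image of every input that extends
$a^nb^me^k$ begins with $z_{n,m}(k)$. Hence $g$ is continuous.

\medskip\noindent{\it The interpretation.}
For an input of the first two kinds, list the positions of $a^n$, followed by those of the $e$'s. The
$i$-th position of this list represents the $i$-th output block. From this position, mso formulas can
decide whether $i\le n$, and define sets of sizes $n$, $m$, $i$, and $|i-n|$. By the displayed identity,
the $c$'s of the block can be represented by the disjoint union of four Cartesian products of three such
sets, ordered lexicographically. Together with the position that represents the block, this takes four
coordinates. The listed positions also supply the $d$'s, and the infinite tail supplies the $\#$'s. For
an input of the third kind, exchange the roles of $a^n$ and $b^m$.

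\medskip\noindent{\it No pebble transducer.}
Suppose that $\cM$ realizes an extension of $g$, and let $u=a^nb^me^k$. The machine must move beyond $u$,
since different continuations have different images, and $G_\cM(u)$ is a prefix of all these images. Let
$D(n,m,k)$ be the number of $d$'s in $G_\cM(u)$. Then
\[ D(n,m,k)\le\min(n,m)+k, \]
and $D(n,m,k)$ tends to infinity with $k$ for fixed $n$ and $m$. Let $E(n,m,k)$ be the number of $c$'s
between the last two $d$'s of $G_\cM(u)$. If $D(n,m,k)\ge2$, then $E(n,m,k)=L(n,m,D(n,m,k))$.

Apply Lemma~\ref{lem:count} to $D$ and $E$, with a common $N$. For large arguments, $D(Nn,Nm,Nk)$ is a
polynomial. By the bound above it depends neither on $n$ nor on $m$, and has degree at most one in $k$.
As it is unbounded, it equals $\alpha k+\beta$ with $\alpha>0$. Consequently, for large arguments,
\[ E(Nn,Nm,Nk)=L(Nn,Nm,\alpha k+\beta). \]
This polynomial has total degree three, and its coefficient of $nmk$ is $-\alpha N^2$. That contradicts
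Lemma~\ref{lem:count}.
\end{proof}

Two other relaxations fail already in dimension one. First, it matters in Corollary~\ref{cor:mixed} that
the end of a finite output is determined by a finite part of the input.

\begin{exple}
For $n,k\ge1$, let $f(a^ne^\omega)=c^n$ and $f(a^ne^kb^\omega)=c^k$. This function is mso definable. A
Turing machine that is not required to halt can compute it, by having written $c^{\min(n,k)}$ after
reading $a^ne^k$. Suppose that a 2dgsm $\cM$ computes it in the same weak sense. Then $\cM$ moves beyond
every prefix $a^ne^k$, and $|G_\cM(a^ne^k)|\le\min(n,k)$. By Lemma~\ref{lem:count}, this length is
constant when $n$ and $k$ are large multiples of some $N$. But for fixed $n$ it must equal $n$ when $k$
is large.
\end{exple}

Second, a discontinuous mso definable function cannot always be implemented on the set of points where
it is continuous.

\begin{exple}
For $n,m,k\ge1$, let $f$ map $a^nb^me^\omega$ and $a^nb^me^ka^\omega$ to $c^nd^\omega$, and
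$a^nb^me^kb^\omega$ to $c^md^\omega$. It is continuous everywhere except at the strings $a^nb^me^\omega$
with $n\neq m$. Suppose that a 2dgsm $\cM$ agrees with $f$ at all its points of continuity. The strings
$u=a^nb^me^k$ for which $G_\cM(u)$ contains a $d$ form a regular language. It contains no string with
$n\neq m$, but for each $n=m$ it contains a string with $k$ large. Erasing the $e$'s would show that
$\{a^nb^n\mid n\ge1\}$ is regular.
\end{exple}

\paragraph{Finale.}
By Theorem~\ref{thm:main}, continuity is the only condition that separates mso definable transductions of
infinite strings from deterministic two-way machines, once these are given an acceptance condition to
recognize the domain. By Theorem~\ref{thm:pebble}, the analogous statement for mso interpretations fails
from dimension four on.

We have not settled dimensions two and three. We also leave open the first-order version of
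Theorem~\ref{thm:main}, in which the machine should be aperiodic; our definition of the checkpoints uses
set quantification. Finally, we have made no attempt to keep the machine small, and it would be
interesting to know the exact cost of removing the look-ahead from a two-way transducer that realizes a
continuous function.

\end{document}
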